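\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Vecc}{Vec}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}
\title{The Diameters of $m$-Tamari and $\nu$-Tamari Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle asked for the diameter of the Hasse diagram of the $m$-Tamari lattice $\Tam_n(m)$. We determine this diameter up to an additive error that is linear in $n$ and independent of $m$. For $m\geq 3$, we prove that
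\[(m+2)(n-1)-O(\sqrt n)\leq\diam\Tam_n(m)\leq\left(m+7-\frac{25}{m+3}\right)(n-1).\]
For $m=2$, we show that the diameter is between $3.8n-O(\sqrt n)$ and $4n$. Thus, the elementary upper bound $2mn$, which is asymptotically sharp for the classical Tamari lattices, fails to be so for every $m\geq 3$. More generally, for every lattice path $\nu$ with $n$ north steps, we give a formula in the run lengths of $\nu$ that is within $13n$ of the diameter of the $\nu$-Tamari lattice. The order of this error term cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{Rotation Distance}
Let $L$ be a finite lattice, and regard its Hasse diagram as an undirected graph. We write $d(x,y)$ for the distance between two elements in this graph, and we write $\diam L$ for the largest such distance. When the elements of $L$ are combinatorial objects and the cover relations are local modifications, the diameter is the number of modifications needed in the worst case to turn one object into another.

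The best known instance is the \emph{Tamari lattice} $\Tam_n$, whose Hasse diagram is the rotation graph on binary trees with $n$ nodes. Culik and Wood \cite{CulikWood} observed that its diameter is less than $2n$. Sleator, Tarjan, and Thurston \cite{STT} used hyperbolic geometry to show that $\diam\Tam_n=2n-6$ for all large $n$. Dehornoy \cite{Dehornoy} found a combinatorial proof of the lower bound $2n-O(\sqrt n)$, and Pournin \cite{Pournin} established the exact formula for all $n\geq 11$. Dorfer \cite{Dorfer} recently proved that computing the distance between two given elements is NP-hard. Diameters have also been studied for associahedra of types $B$ and $D$ \cite{PourninCyclo,CeballosPilaud} and for graph associahedra \cite{MannevillePilaud,Cardinal}.

This article concerns two other generalizations of $\Tam_n$. The \emph{$m$-Tamari lattices} $\Tam_n(m)$ arose in the work of Bergeron and Pr\'eville-Ratelle on diagonal harmonics \cite{Bergeron}. Pr\'eville-Ratelle and Viennot \cite{PrevilleViennot} placed them in the larger family of \emph{$\nu$-Tamari lattices} $\Tam(\nu)$, which are indexed by lattice paths $\nu$. The Hasse diagram of $\Tam(\nu)$ is the edge graph of the $\nu$-associahedron \cite{CPSGeometry}. In their 2011 paper enumerating $m$-Tamari intervals, Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle singled out the following problem.

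\begin{problem}[{\cite[Section~4]{BFP}}]\label{Prob:BFP}
Find the diameter of $\Tam_n(m)$.
\end{problem}

For $m\geq 2$, we know of no earlier estimates beyond the elementary ones
\[m(n-1)\leq\diam\Tam_n(m)\leq 2(mn-1).\]
The lower bound is immediate from the description of cover relations recalled in Section~\ref{Sec:Arcs}. The upper bound holds because $\Tam_n(m)$ is an upper ideal of $\Tam_{mn}$ \cite{BFP}, in which every element is joined to the maximum by a saturated chain of length at most $mn-1$. When $m=1$, the upper bound is asymptotically correct. We will see that for large $m$, it is the lower bound that is asymptotically correct.

\subsection{Outline}
In Section~\ref{Sec:Arcs}, we represent elements of $\Tam(\nu)$ by noncrossing diagrams with one arc for each east step of $\nu$. This is a reformulation of the bracket vectors of Ceballos, Padrol, and Sarmiento \cite{CPS}. An edge of the Hasse diagram moves one arc, and an arc can jump a long way when another arc is in position to serve as a bridge. Sections~\ref{Sec:Truncation} and~\ref{Sec:Hamming} give two ways to build such bridges cheaply. The second shows that distances in $\Tam_n(m)$ agree with Hamming distances of bracket vectors up to an error of $10(n-1)$ (Theorem~\ref{Thm:Hamming}). Its analysis is adapted from Okasaki's treatment of catenable lists \cite{Okasaki}.

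Section~\ref{Sec:General} deals with an arbitrary path. Initial north steps and final east steps do not affect the lattice, so write $\nu=\E^{a_1}\N^{b_1}\cdots\E^{a_k}\N^{b_k}$ with all exponents positive. Let $L$ be the largest index such that $b_L\geq 2$, with $L=0$ if there is none, and define
\begin{equation}\label{Eq:Lambda}
\lambda(\nu)=\sum_{i\leq L}a_i\max\{b_i,2\}+\sum_{i>L}a_i.
\end{equation}
Theorem~\ref{Thm:General} states that
\[\lambda(\nu)\leq\diam\Tam(\nu)\leq\lambda(\nu)+13(b_1+\cdots+b_k).\]
In particular, the diameter always has the same order of magnitude as $a_1b_1+\cdots+a_kb_k$.

Section~\ref{Sec:mTamari} addresses Problem~\ref{Prob:BFP}. We show that $\gamma_m=\lim_{n\to\infty}\frac1n\diam\Tam_n(m)$ exists, and we prove (Theorems~\ref{Thm:Upper} and~\ref{Thm:Lower}) that
\[3.804<\gamma_2\leq 4\qquad\text{and}\qquad m+2\leq\gamma_m\leq m+7-\frac{25}{m+3}\quad(m\geq 3).\]
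The error terms are uniform in $m$, so $\diam\Tam_n(m)=m(n-1)+\Theta(n)$ with absolute implied constants. The upper bound is smaller than $2m$ for every $m\geq 3$. The lower bound combines the volume argument of \cite{STT} with a count of the moves that the volume does not detect, in the spirit of the collapsing and deletion arguments of \cite{Dehornoy,Pournin}. We do not obtain an exact formula for the diameter, and we do not determine $\gamma_m$ exactly for any $m\geq 2$. Section~\ref{Sec:Future} lists the questions that remain.

\section{Arc Diagrams}\label{Sec:Arcs}

\subsection{Lattice Paths and Bracket Vectors}
A \dfn{lattice path} is a word in the unit steps $\N$ (north) and $\E$ (east), drawn from the origin. The elements of $\Tam(\nu)$ are the paths that share their endpoints with $\nu$ and never go below it. Suppose such a path has an east step followed by a north step, and let $p$ be the point between them. Let $q$ be the next point of the path whose horizontal distance to $\nu$ equals that of $p$. Exchanging the east step with the subpath from $p$ to $q$ produces a cover relation of $\Tam(\nu)$, and all cover relations arise in this way \cite{PrevilleViennot}. We have $\Tam_n(m)=\Tam((\N\E^m)^n)$ and $\Tam_n=\Tam_n(1)$.

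Suppose $\nu$ has $\ell$ east steps and $n$ north steps. Let $y_0,\ldots,y_{\ell+n}$ be the heights of its lattice points, and let $f_h$ be the last index $i$ with $y_i=h$. A \dfn{$\nu$-bracket vector} is an integer vector $(c_0,\ldots,c_{\ell+n})$ such that $c_{f_h}=h$ for all $h$, such that $y_i\leq c_i\leq n$ for all $i$, and such that $c_j\leq c_i$ whenever $i<j\leq f_{c_i}$.

\begin{theorem}[\cite{CPS}]\label{Thm:CPS}
The lattice $\Tam(\nu)$ is isomorphic to the set of $\nu$-bracket vectors, ordered componentwise. The meet of two $\nu$-bracket vectors is their componentwise minimum.
\end{theorem}

The positions other than $f_0,\ldots,f_n$ are the starting points of the east steps of $\nu$. Let $x_1\leq\cdots\leq x_\ell$ be the heights of these steps. After deleting the entries in positions $f_0,\ldots,f_n$ and adding $1$ to the others, we can identify $\Tam(\nu)$ with the set $\Vecc(\nu)$ of integer vectors $(v_1,\ldots,v_\ell)$ such that $x_t<v_t\leq n+1$ for all $t$ and
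\begin{equation}\label{Eq:Valid}
v_{t'}\leq v_t\quad\text{whenever }t<t'\text{ and }x_{t'}<v_t.
\end{equation}
This description shows that initial north steps and final east steps are irrelevant. From now on, we assume that
\[\nu=\E^{a_1}\N^{b_1}\cdots\E^{a_k}\N^{b_k}\]
with all exponents positive, and we put $s_i=b_1+\cdots+b_{i-1}$ for $1\leq i\leq k+1$. In particular, $s_{k+1}=n$.

\subsection{Moving Arcs}
We picture a vector in $\Vecc(\nu)$ as the multiset of \dfn{arcs} $(x_t,v_t)$ on the points $0,1,\ldots,n+1$, and we call this multiset a \dfn{diagram}. The points $s_1,\ldots,s_k$ are the \dfn{sites}. Exactly $a_i$ arcs start at $s_i$, and no arc starts anywhere else. Arcs $(x,v)$ and $(x',v')$ \dfn{cross} if $x<x'<v<v'$. Condition~\eqref{Eq:Valid} says precisely that no two arcs cross and that the arcs at each site are listed from longest to shortest. We refer to the first, second, \dots, last arc at a site according to this order.

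Fix a diagram $D$. For $0\leq u\leq n$, the \dfn{reach} $r(u)=r_D(u)$ is the endpoint of the first arc at $u$ if $u$ is a site, and it is $u+1$ otherwise. The \dfn{chain} of a point $y$ is the set
\[\Gamma(y)=\Gamma_D(y)=\{y,r(y),r(r(y)),\ldots,n+1\}.\]
An arc $(x,v)$ \dfn{passes over} $u$ if $x<u<v$.

\begin{lemma}\label{Lem:Chain}
A point $u\geq y$ belongs to $\Gamma(y)$ if and only if no arc starting at or after $y$ passes over $u$. In particular, if $(x,v)$ is an arc and $x<y\leq v$, then $v\in\Gamma(y)$.
\end{lemma}

\begin{proof}
If $u\notin\Gamma(y)$, then $p<u<r(p)$ for some $p\in\Gamma(y)$, so the first arc at $p$ passes over $u$. If $u\in\Gamma(y)$ and $y\leq x<u$, then $p\leq x<r(p)\leq u$ for some $p\in\Gamma(y)$, and every arc starting at $x$ ends at or before $r(p)$. For the last statement, an arc that starts at or after $y$ and passes over $v$ would cross $(x,v)$.
\end{proof}

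A \dfn{child} of $x$ is an element of $\Gamma(x+1)$ that is smaller than $r(x)$. Let $\ch(x)=\ch_D(x)$ be the number of children of $x$. By Lemma~\ref{Lem:Chain}, $u$ is a child of $x$ exactly when $x$ is the largest starting point of an arc passing over $u$. Hence,
\begin{equation}\label{Eq:Children}
\sum_x\ch(x)\leq n.
\end{equation}

The first part of the next lemma is equivalent to Defant's description of the cover relations of bracket vectors \cite[Proposition~4.4]{Defant}; we include a proof in the present notation.

\begin{lemma}\label{Lem:Moves}
Let $D$ be a diagram.
\begin{enumerate}[(a)]
\item A diagram is adjacent to $D$ in the Hasse diagram if and only if the two vectors differ in exactly one coordinate and the two values of that coordinate are $u$ and $r(u)$ for some $u$.
\item Suppose $D$ has an arc $(x,u)$ with $u\leq n$ and has no arc $(x',u)$ with $x'<x$. Then replacing $(x,u)$ with $(x,r(u))$ gives a diagram adjacent to $D$.
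\item Suppose $D$ has an arc $(x,r(u))$, where $u\in\Gamma(x+1)$. Then replacing $(x,r(u))$ with $(x,u)$ gives a diagram adjacent to $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation: if $(x,u)$ is an arc, then every arc that starts in $[x+1,r(u)-1]$ ends at or before $r(u)$. Indeed, such an arc either lies under $(x,u)$, starts at $u$, or lies under $(u,r(u))$.

Suppose $v<v'$ in $\Vecc(\nu)$, and let $t$ be the first position where they differ. The vector $(v'_1,\ldots,v'_t,v_{t+1},\ldots,v_\ell)$ satisfies \eqref{Eq:Valid}, since $i\leq t<j$ and $x_j<v'_i$ imply $v_j\leq v'_j\leq v'_i$. Therefore, adjacent vectors differ in just one coordinate. Now assume $v$ and $v'$ differ only in position $t$, and let $u=v_t$. The reach of $u$ is the same in both diagrams because $u>x_t$. Since the arc $(x_t,v'_t)$ passes over $u$, we have $v'_t\geq r(u)$. Moreover, putting $r(u)$ in position $t$ gives an element of $\Vecc(\nu)$. The conditions \eqref{Eq:Valid} that compare position $t$ with earlier positions are inherited from $v'$, and those involving later positions follow from the observation and from \eqref{Eq:Valid} for $v$. This proves (a).

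No arc that starts before $u$ can end strictly between $u$ and $r(u)$. Hence, the replacements in (b) and (c) each change only one coordinate, and it suffices to check that they create no crossing. In (b), the observation handles the arcs starting after $x$. An arc that starts before $x$ and ends after $x$ must end at or after $u$; by hypothesis it does not end at $u$, so it ends at or after $r(u)$. In (c), no arc starting after $x$ passes over $u$ by Lemma~\ref{Lem:Chain}, and an arc that starts before $x$ and crosses $(x,u)$ would also cross $(x,r(u))$.
\end{proof}

We call the operations in (b) and (c) \dfn{extending} and \dfn{shortening} an arc. Each of them is a \dfn{move}.

\begin{example}
Let $\nu=(\E^2\N)^3$. The vector $(4,1,3,2,3,3)$ has the arcs $(0,4)$, $(0,1)$, $(1,3)$, $(1,2)$, $(2,3)$, $(2,3)$. We have $\Gamma(1)=\{1,3,4\}$, so the children of $0$ are $1$ and $3$. One move extends $(0,1)$ to $(0,3)$. Here the arc $(1,3)$ serves as a bridge that lets the endpoint skip the point $2$.
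\end{example}

\section{Truncation}\label{Sec:Truncation}

Our first construction shortens all of the long arcs at a site using a single bridge. Fix $L\in\{0,\ldots,k\}$. Call an arc $(s_i,v)$ \dfn{long} if $i\leq L$ and $v>s_{i+1}$. Let $\tau_L(D)$ be obtained from $D$ by replacing each long arc $(s_i,v)$ with $(s_i,s_{i+1})$. This is again a diagram.

\begin{lemma}\label{Lem:Truncate}
If $D$ has $p$ long arcs, and these start at $q$ distinct sites, then
\[d(D,\tau_L(D))\leq p+2(n-q).\]
\end{lemma}

\begin{proof}
We treat the sites $s_1,\ldots,s_L$ in this order. When we reach $s_i$, the arcs starting before $s_i$ will end at or before $s_i$, and all other arcs will be as in $D$. Suppose $s_i$ has a long arc, and let $y=s_{i+1}$. There are no sites between $s_i$ and $y$, so $y\in\Gamma(s_i+1)$. Let
\[r(y)=u_0<u_1<\cdots<u_j=r(s_i)\]
be the elements of $\Gamma(y)$ that are greater than $y$ and at most $r(s_i)$. By Lemma~\ref{Lem:Chain}, every long arc at $s_i$ ends at one of these points. If $j\geq 1$, then $y<u_0\leq n$, so $y$ is a site.

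Perform the following steps for $h=0,\ldots,j$. At the start of step $h$, the reach of $y$ is $u_h$, so we can shorten each arc $(s_i,u_h)$ to $(s_i,y)$ in one move. After this, no arc starting before $y$ ends at $u_h$. If $h<j$, we then extend the first arc at $y$ from $u_h$ to $u_{h+1}$. When all of these steps are done, we use Lemma~\ref{Lem:Moves}(c) to shorten the first arc at $y$ back through $u_{j-1},\ldots,u_0$.

We have used one move for each long arc at $s_i$ and $2j$ further moves. The points $y,u_0,\ldots,u_{j-1}$ are children of $s_i$ in $D$, so $j\leq\ch_D(s_i)-1$. Summing over the $q$ sites and applying \eqref{Eq:Children} completes the proof.
\end{proof}

\section{Paths Without Consecutive North Steps}\label{Sec:Hamming}

Throughout this section, $b_1=\cdots=b_k=1$. Thus, $n=k$, and the sites are $0,\ldots,k-1$. Say a site $x$ is \dfn{trivial} in $D$ if $r_D(x)=x+1$, and let $\tr(D)$ be the number of trivial sites. Let $H(D,D')$ be the number of coordinates in which the vectors of $D$ and $D'$ differ, and let $H_1(D,D')$ be the number of sites $x$ with $r_D(x)\neq r_{D'}(x)$.

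Joining two diagrams through the minimum of the lattice moves a typical arc twice. We will instead pass through their meet, moving every arc other than a first arc at most once. The first arcs will serve as bridges, and the difficulty is to keep them from moving too often. We begin with the estimate that controls this.

\subsection{Operations on Binary Trees}
All trees are full binary trees, and $(S,T)$ denotes the tree with left subtree $S$ and right subtree $T$. Consider a list of trees, initially consisting of a single leaf, that is modified by the following operations.
\begin{itemize}
\item \dfn{Insert}: add a single leaf to the front of the list.
\item \dfn{Attach}: replace the first tree $T$ with $(\text{leaf},T)$.
\item \dfn{Merge}: replace the first two trees $S,T$ with $(S,T)$.
\item \dfn{Remove}: if the first tree is a leaf, discard it. Otherwise, apply \dfn{rotations} \[((S_1,S_2),S_3)\mapsto(S_1,(S_2,S_3))\] at its root until it has the form $(\text{leaf},T)$; then \dfn{detach} and discard the leaf, leaving $T$.
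\end{itemize}
These are essentially the operations of Okasaki's catenable lists, and the potential function in the next proof is a restatement of his debit invariant \cite[Section~10.2.1]{Okasaki}.

\begin{lemma}\label{Lem:Trees}
A sequence of these operations that contains $f$ attachments and $g$ merges involves at most $f+g$ detachments and at most $2f+3g$ rotations.
\end{lemma}

\begin{proof}
Each detachment destroys an internal node, and only attachments and merges increase the number of internal nodes. This proves the first bound.

The \dfn{slant} of a leaf is the number of left steps minus the number of right steps on the path from the root to that leaf. Let $\varphi(T)$ be the largest slant in $T$. Then $\varphi(T)\geq 0$, with equality only if $T$ is a leaf, and $\varphi((S,T))=\max\{\varphi(S)+1,\varphi(T)-1\}$. Define the potential of a list to be the sum of $\max\{\varphi(T)-1,0\}$ over its trees. It is initially $0$ and is never negative. An insertion or an attachment does not increase it, and a merge increases it by at most $1$.

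Consider a removal that uses $\rho$ rotations and a detachment. It replaces
\[T=((\cdots((\text{leaf},S_1),S_2)\cdots),S_{\rho+1})\quad\text{with}\quad T'=(S_1,(S_2,(\cdots(S_\rho,S_{\rho+1})\cdots))).\]
The path from the root to $S_j$ contributes $\rho-j$ to the slant in $T$. In $T'$, it contributes $2-j$ if $j\leq\rho$ and $1-j$ if $j=\rho+1$. Hence, $\varphi(T')\leq\varphi(T)+2-\rho$. It follows that the potential increases by at most $2-\rho$ (if $T'$ is a leaf, then $\rho=0$, and this is clear). Summing over all operations shows that there are at most $2(f+g)+g$ rotations.
\end{proof}

\subsection{Descending to a Smaller Diagram}

\begin{proposition}\label{Prop:Descend}
If $A\leq B$ in $\Vecc(\nu)$, then $d(A,B)\leq H(A,B)+2H_1(A,B)+5\tr(B)$.
\end{proposition}

\begin{proof}
A \dfn{cell} is an interval $[y,r_A(y)]$ with $0\leq y\leq k$. A \dfn{block} is a tree whose leaves, from left to right, are consecutive cells $[y_0,y_1],\ldots,[y_{p-1},y_p]$. Each node of a block spans an interval, namely the union of the cells below it. A diagram \dfn{displays} this block if its arcs starting in $[y_0,y_p-1]$ are those of $A$, except that the first arc at each $y_i$ with $i<p$ ends at the right end of the largest node whose left end is $y_i$. In that case, the reach of $y_0$ is $y_p$. (The point $k$ has no arcs, but it can only be the left end of the cell $[k,k+1]$, so no exception is needed for it.)

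Each of the following changes to displayed blocks takes one move.
\begin{itemize}
\item Merging blocks that span $[y,u]$ and $[u,z]$ amounts to extending the first arc at $y$ from $u$ to $z$. This is allowed provided that no arc starting before $y$ ends at $u$.
\item A rotation in which $S_1,S_2,S_3$ span $[y,p],[p,q],[q,z]$ amounts to extending the first arc at $p$ from $q$ to $z$. This is always allowed. Indeed, the first arc at $y$ ends at $z$, all other arcs starting in $[y,p-1]$ end at or before $p$, and an arc from before $y$ to $q$ would cross $(y,z)$.
\item Detaching the cell $[y,u]$ from a block that spans $[y,z]$ amounts to shortening the first arc at $y$ from $z$ to $u$. This is allowed because $r(u)=z$ and $u\in\Gamma(y+1)$. Afterward, the arcs starting in $[y,u-1]$ are those of $A$.
\end{itemize}

Starting from $B$, we process the sites $x=k-1,k-2,\ldots,0$. Just before processing $x$, the current diagram will satisfy two conditions:
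\begin{enumerate}[(1)]
\item its arcs starting at or before $x$ are those of $B$;
\item it displays a list of blocks that span the intervals $[u,r_B(u)]$ for $u\in\Gamma_B(x+1)\setminus\{k+1\}$.
\end{enumerate}
Initially, the list consists of the cell $[k,k+1]$. Condition (2) implies that the endpoints of the cells in the list form the set $\Gamma_A(x+1)$.

Let $\alpha_1\geq\cdots\geq\alpha_a$ and $\beta_1\geq\cdots\geq\beta_a$ be the endpoints of the arcs at $x$ in $A$ and $B$, respectively. Then $\alpha_j\leq\beta_j$, and Lemma~\ref{Lem:Chain} gives $\alpha_j\in\Gamma_A(x+1)$ and $\beta_j\in\Gamma_B(x+1)$. Let $y$ denote the left end of the list, which is initially $x+1$ (we put $y=k+1$ if the list is empty). The arcs starting in $[x+1,y-1]$ will always be those of $A$, so they end at or before $y$. For $j=a,a-1,\ldots,1$, do the following.
\begin{enumerate}[(i)]
\item If $y<\beta_j$, merge the first two blocks repeatedly until the first block ends at $\beta_j$.
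\item Remove cells until $y=\alpha_j$. If $\alpha_j<\beta_j$, then the first block now spans $[\alpha_j,\beta_j]$.
\item If $j\geq 2$ and $\alpha_j<\beta_j$, shorten the $j^\text{th}$ arc at $x$ from $\beta_j$ to $\alpha_j$.
\end{enumerate}
Let us check that this can be done. At the start of step (i), we have $y\leq\alpha_j$, and $\beta_j$ is either $y$ or the right end of a block, since the earlier steps did not disturb the blocks to the right of $\beta_{j+1}$. The arcs at $x$ end at or before $y$ or at or after $\beta_j$. The arcs starting before $x$ are those of $B$, so they do not end strictly between $x$ and $\beta_1$. Therefore, the merges are allowed. Step (iii) is allowed because the current diagram satisfies $\alpha_j\in\Gamma(x+1)$ and $r(\alpha_j)=\beta_j$.

After these steps, the list starts at $\alpha_1$, and the arcs starting in $[x,\alpha_1-1]$ are those of $A$, except that the first arc at $x$ still ends at $\beta_1$. If $\alpha_1=\beta_1$, insert the cell $[x,\alpha_1]$ into the list. If $\alpha_1<\beta_1$, attach this cell to the first block. In either case, the current diagram already displays the new first block, so no move is needed. This block spans $[x,r_B(x)]$, so (1) and (2) hold with $x-1$ in place of $x$. Once site $0$ has been processed, we remove all remaining cells and arrive at $A$.

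It remains to count the moves. There are $f=H_1(A,B)$ attachments, and step (iii) uses $H(A,B)-f$ moves in total. The merges performed while processing $x$ take place at distinct children of $x$ in $B$ other than $x+1$. There are none if $x$ is trivial in $B$, and there are at most $\ch_B(x)-1$ otherwise. By \eqref{Eq:Children}, the total number $g$ of merges is at most $k-(k-\tr(B))=\tr(B)$. According to Lemma~\ref{Lem:Trees}, the number of moves is at most
\[(H(A,B)-f)+g+(f+g)+(2f+3g)=H(A,B)+2f+5g.\qedhere\]
\end{proof}

\begin{theorem}\label{Thm:Hamming}
Let $\nu=\E^{a_1}\N\cdots\E^{a_k}\N$, where $a_1,\ldots,a_k\geq 1$. For all $D,D'\in\Vecc(\nu)$, we have
\begin{equation}\label{Eq:Hamming}
H(D,D')\leq d(D,D')\leq H(D,D')+2H_1(D,D')+5\tr(D)+5\tr(D').
\end{equation}
In particular, $d(D,D')\leq H(D,D')+10k$, and $\diam\Tam(\nu)\leq a_1+\cdots+a_k+9k$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{Lem:Moves}(a). Let $A=D\wedge D'$. By Theorem~\ref{Thm:CPS}, each coordinate in which $D$ and $D'$ differ is a coordinate in which $A$ differs from exactly one of them, and $A$ agrees with both in all other coordinates. Thus, $H(A,D)+H(A,D')=H(D,D')$, and likewise for $H_1$. Two applications of Proposition~\ref{Prop:Descend} prove \eqref{Eq:Hamming}. A site that is trivial in both diagrams contributes $10$ to the upper bound in \eqref{Eq:Hamming}. Any other site contributes at most $7$ in addition to its contribution to $H(D,D')$. The last two inequalities follow.
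\end{proof}

\section{Arbitrary Lattice Paths}\label{Sec:General}

We now combine the two constructions. Recall the definition of $\lambda(\nu)$ from \eqref{Eq:Lambda}.

\begin{theorem}\label{Thm:General}
Let $\nu=\E^{a_1}\N^{b_1}\cdots\E^{a_k}\N^{b_k}$, where all exponents are positive, and let $n=b_1+\cdots+b_k$. Then
\[\lambda(\nu)\leq\diam\Tam(\nu)\leq\lambda(\nu)+13n.\]
\end{theorem}

\begin{proof}
Let $L$ be as in \eqref{Eq:Lambda}. For the lower bound, let $D'$ be the diagram in which all arcs end at $n+1$. Let $D$ be the diagram in which the arcs at $s_i$ end at $z=s_{L+1}-1$ if $i<L$ and $b_i=1$, and end at $s_i+1$ otherwise. These arcs do not cross. Since each move changes one coordinate, we can count the moves of each coordinate separately along a path from $D$ to $D'$.

If $L\geq 1$, then $z$ is not a site, so its reach in every diagram is $z+1\leq n$. By Lemma~\ref{Lem:Moves}(a), a coordinate needs at least $2$ moves to get from $z$ to $n+1$. Now consider a coordinate $v_t$ with $x_t=s_i$. We always have $r(u)=u+1$ for $s_i<u<s_{i+1}$, so a move changes $\min\{v_t,s_{i+1}+1\}$ by at most $1$. Therefore, $v_t$ needs at least $b_i$ moves to get from $s_i+1$ to $n+1$. Adding these contributions gives $d(D,D')\geq\lambda(\nu)$.

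For the upper bound, let $D$ and $D'$ be arbitrary. By Lemma~\ref{Lem:Truncate}, we can pass to $\tau_L(D)$ and $\tau_L(D')$ using one move for each long arc and at most $4n$ further moves. Consider the diagrams with no long arcs. In such a diagram, the endpoints of the arcs at a site $s_i$ with $i\leq L$ can be any weakly decreasing sequence in $[s_i+1,s_{i+1}]$, and changing one of them by $1$ is a move. We can go from one such sequence to another by unit steps, passing through their componentwise minimum. Let us add up the cost of one coordinate at $s_i$, including its truncations. It is $2$ if the arc is long in both $D$ and $D'$, and it is at most $1+(b_i-1)$ otherwise. The total cost of the sites $s_1,\ldots,s_L$ is therefore at most $\sum_{i\leq L}a_i\max\{b_i,2\}+4n$.

The remaining arcs start at or after $s_{L+1}$, so they cannot cross any of the truncated arcs. Up to translation, they form a diagram for the path $\E^{a_{L+1}}\N\cdots\E^{a_k}\N$, and every move of that diagram is available. By Theorem~\ref{Thm:Hamming}, at most $\sum_{i>L}a_i+9(k-L)$ more moves are needed. Since $k\leq n$, the result follows.
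\end{proof}

Let $W=a_1b_1+\cdots+a_kb_k$. Then $n\leq W\leq\lambda(\nu)\leq 2W$, so we obtain the following.

\begin{corollary}
For every $\nu$ as above, $W\leq\diam\Tam(\nu)\leq 15W$.
\end{corollary}

\section{$m$-Tamari Lattices}\label{Sec:mTamari}

In this section, $m\geq 2$ and $\nu=(\E^m\N)^k$, so $\Tam(\nu)$ is isomorphic to $\Tam_{k+1}(m)$. We write $\delta_m(k)$ for its diameter. Note that $\lambda(\nu)=mk$.

\subsection{The Upper Bound}

\begin{theorem}\label{Thm:Upper}
For $m\geq 2$ and $k\geq 1$, we have
\[\delta_m(k)\leq\left(m+7-\frac{25}{m+3}\right)k.\]
Furthermore, the limit $\gamma_m=\lim_{k\to\infty}\delta_m(k)/k$ exists.
\end{theorem}

\begin{proof}
Let $D$ and $D'$ be diagrams, and let $t=\tr(D)+\tr(D')$. Theorem~\ref{Thm:Hamming} gives
\begin{equation}\label{Eq:Direct}
d(D,D')\leq(m+2)k+5t.
\end{equation}
On the other hand, $\tau_k(D)=\tau_k(D')$ is the minimum of the lattice. We can apply Lemma~\ref{Lem:Truncate} to $D$ with $q=k-\tr(D)$ and $p\leq mq$, and similarly to $D'$. This gives
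\begin{equation}\label{Eq:ViaMin}
d(D,D')\leq 2mk-(m-2)t.
\end{equation}
Averaging \eqref{Eq:Direct} and \eqref{Eq:ViaMin} with weights $\frac{m-2}{m+3}$ and $\frac{5}{m+3}$ eliminates $t$ and yields
\[d(D,D')\leq\frac{m^2+10m-4}{m+3}\,k=\left(m+7-\frac{25}{m+3}\right)k.\]

To see that the limit exists, write $k=k_1+k_2$ with $k_1,k_2\geq 1$. A diagram with $k$ sites determines one with $k_1$ sites: keep the arcs at $0,\ldots,k_1-1$, and replace each endpoint $v$ with $\min\{v,k_1+1\}$. It also determines one with $k_2$ sites: keep the other arcs, and translate them. Every pair of smaller diagrams arises in this way, as we see by replacing the endpoint $k_1+1$ with $k+1$ in the first of them. By Lemma~\ref{Lem:Moves}(a), a move of the large diagram fixes one of the smaller diagrams and changes the other by at most one move. Hence, $\delta_m(k)\geq\delta_m(k_1)+\delta_m(k_2)$, and Fekete's lemma applies.
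\end{proof}

\subsection{Silent Moves and Hyperbolic Volume}
For distinct $a,b,c\in\mathbb C$, let $V(a,b,c)$ be the signed volume of the ideal hyperbolic tetrahedron with vertices $a,b,c,\infty$, taken to be positive when $a,b,c$ are in counterclockwise order. We need the following standard facts \cite{Milnor,Zagier}. Every ideal tetrahedron has volume at most $\omega=1.01494\ldots$. We have $|V(a,b,c)|=\omega$ if $abc$ is equilateral. If $abc$ is an isosceles right triangle, then $|V(a,b,c)|$ is Catalan's constant $G=0.91596\ldots$. Finally, for distinct $a,b,c,e\in\mathbb C$, the five-term relation gives
\begin{equation}\label{Eq:FiveTerm}
|V(b,c,e)-V(a,c,e)+V(a,b,e)-V(a,b,c)|\leq\omega,
\end{equation}
since the left-hand side is the volume of the ideal tetrahedron with vertices $a,b,c,e$.

Fix a function $\varepsilon\colon\{0,\ldots,k-1\}\to\{0,1\}$. Given a diagram $D$, let $r_2(x)$ be the endpoint of the second arc at $x$. For $0\leq y\leq k$, define
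\[h(y)=h_D(y)=\begin{cases}\max\{r(y),r_2(y-1)\}&\text{if }y\geq 1\text{ and }\varepsilon(y-1)=1;\\ r(y)&\text{otherwise.}\end{cases}\]
We will see that $h$ encodes a triangulation of a polygon and that each move flips at most one of its diagonals. Consider a move that changes the $j^\text{th}$ arc at a site $x$ between $(x,u)$ and $(x,r(u))$. Call this move \dfn{silent} in each of the following cases:
\begin{enumerate}[(S1)]
\item $j\geq 3$;
\item $j=2$, and either $\varepsilon(x)=0$ or $u=x+1$;
\item $j=1$, $x\geq 1$, $\varepsilon(x-1)=1$, and $r_2(x-1)>x$.
\end{enumerate}

\begin{lemma}\label{Lem:Silent}
The following statements hold.
\begin{enumerate}[(a)]
\item If $(x,v)$ is the first or second arc at $x$, then $h(y)\leq v$ whenever $x<y<v$. Consequently, $h(y')\leq h(y)$ whenever $y<y'<h(y)$.
\item A silent move does not change $h$. Any other move changes $h$ at a single point $y$, and the two values of $h(y)$ are $u$ and $h(u)$ for some $u$.
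\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $r(y)\leq v$ because arcs do not cross. The same reason gives $r_2(y-1)\leq v$ if $y-1>x$, and this inequality holds by hypothesis if $y-1=x$. The consequence follows because $h(y)$ is the endpoint of the first arc at $y$ or of the second arc at $y-1$.

For (b), a move can only affect $h(x)$ (if $j=1$) or $h(x+1)$ (if $j=2$ and $\varepsilon(x)=1$). If $j=2$ and $u=x+1$, then $h(x+1)=r(x+1)$ both before and after the move. In case (S3), we have $r_2(x-1)\geq r(u)$ because arcs do not cross, so $h(x)=r_2(x-1)$ both before and after the move. Thus, silent moves do not change $h$.

Now suppose the move is not silent. If $j=1$, then $h(x)=r(x)$ before and after the move, and we take $y=x$. If $j=2$, then $u>x+1$ and $r(x+1)\leq u$, so $h(x+1)=r_2(x)$ before and after the move, and we take $y=x+1$. In both cases, the two values of $h(y)$ are $u$ and $r(u)$. In the diagram containing the shorter arc, we have $r_2(u-1)\leq u$. Indeed, either $(x,u)$ passes over $u-1$, or else $u-1=x$ and $j=1$. Hence, $h(u)=r(u)$.
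\end{proof}

Let $p(y)$ be the largest $y'<y$ such that $h(y')>y$, with $p(y)=-1$ if there is none. Fix distinct complex numbers $z_{-1},z_0,\ldots,z_{k+1}$, write $V[a,b,c]=V(z_a,z_b,z_c)$, and define
\[\Phi(D)=\sum_{y=0}^kV[p(y),y,h(y)].\]

\begin{lemma}\label{Lem:Volume}
A silent move does not change $\Phi$, and any other move changes $\Phi$ by at most $\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Silent}(b), it suffices to consider a move that increases $h(y)$ from $u$ to $u'=h(u)$. Let $p=p(y)$. The value $p(y')$ can only change if $u\leq y'<u'$. It does not change if $u<y'<u'$, since then $p(y')\geq u>y$. By Lemma~\ref{Lem:Silent}(a), we have $h(y')\leq u$ for $y<y'<u$, and every $y'<y$ with $h(y')>y$ satisfies $h(y')\geq u'$. Therefore, $p(u)$ changes from $p$ to $y$. The change in $\Phi$ is
\[V[y,u,u']-V[p,u,u']+V[p,y,u']-V[p,y,u],\]
and \eqref{Eq:FiveTerm} completes the proof.
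\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{Thm:Lower}
With absolute implied constants, we have
\[\delta_2(k)\geq\left(2+\frac{2G}{\omega}\right)k-O(\sqrt k)\qquad\text{and}\qquad\delta_m(k)\geq(m+2)k-O(\sqrt k)\quad(m\geq 3).\]
Here, $2+2G/\omega=3.8049\ldots$.
\end{theorem}

\begin{proof}
We may assume $k\geq 9$. Let $w=\lceil\sqrt k\,\rceil$, and say that a point $x=jw+i$ with $0\leq i<w$ lies in \dfn{row} $j$. For a site $x$ in row $j$, put
\[\bar x=\min\{2(j+1)w-x,\ k+1\}.\]
Then $x+2\leq\bar x\leq(j+2)w$, and $\bar x$ weakly decreases along each row. Let $B_0$ be the diagram in which all $m$ arcs at $x$ end at $\bar x$ if $x$ is in an even row and end at $x+1$ if $x$ is in an odd row. Define $B_1$ in the same way with the parities exchanged. Each site $x$ is nontrivial in exactly one of these two diagrams, which we denote by $B(x)$.

Call the site $x=jw+i$ \dfn{regular} if $1\leq i\leq w-2$ and $(j+2)w\leq k$. In this case, $x$ and $x+1$ lie in row $j$, while $\bar x-2$, $\bar x-1$, and $\bar x$ lie in row $j+1$. Also, $r(x+1)=\bar x-1$ in $B(x)$. The number of regular sites is
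\[R=(w-2)(\lfloor k/w\rfloor-1)=k-O(\sqrt k).\]

Fix a path from $B_0$ to $B_1$ in the Hasse diagram. Let $\varepsilon(x)=0$ if $m=2$ and the last arc at $x$ moves more than once along this path, and let $\varepsilon(x)=1$ otherwise. We count the silent and nonsilent moves separately.

Charge to a site $x$ the moves of types (S1) and (S2) at $x$ and the moves of type (S3) at $x+1$. No move is charged twice. Every arc at $x$ ends at $x+1$ at one end of the path and at $\bar x$ at the other, so it makes at least one move whose shorter endpoint is $x+1$. This shows that at least $m-1$ silent moves are charged to $x$. We claim that there is one more if $x$ is regular. If the last arc at $x$ moves more than once, then all of its moves are silent by our choice of $\varepsilon$, and the claim follows. Suppose it moves exactly once, so that $\varepsilon(x)=1$. By Lemma~\ref{Lem:Moves}(a), we have $r(x+1)=\bar x$ when this move occurs. Consider the part of the path between this move and $B(x)$. Throughout this part, the last arc at $x$ ends at $\bar x$, so $r_2(x)>x+1$. Since $r(x+1)=\bar x-1$ in $B(x)$, the first arc at $x+1$ moves during this part, and that move has type (S3). This proves the claim. Hence, the path has at least $(m-1)k+R$ silent moves.

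To count the other moves, we lay out the rows in the plane in alternating directions. For $y=jw+i\in\{0,\ldots,k+1\}$ with $0\leq i<w$, let
\[z_y=\begin{cases}i+j\eta\sqrt{-1}&\text{if }j\text{ is even};\\ \sigma-i+j\eta\sqrt{-1}&\text{if }j\text{ is odd},\end{cases}\qquad\text{where}\qquad(\sigma,\eta)=\begin{cases}(w,1)&\text{if }m=2;\\ (w+\frac12,\frac{\sqrt3}{2})&\text{if }m\geq 3.\end{cases}\]
Let $z_{-1}=-\sqrt{-1}$.

Let $x$ be regular, and consider the terms of $\Phi(B(x))$ indexed by $x+1$ and $\bar x-1$. In $B(x)$, we have $h(x)\geq\bar x$, $h(x+1)=\bar x-1+\varepsilon(x)$, and $h(\bar x-1)=\bar x$. Lemma~\ref{Lem:Silent}(a), applied to the first arc at $x+1$, shows that $h(y)\leq\bar x-1$ for $x+1<y<\bar x-1$. Thus, $p(x+1)=x$ and $p(\bar x-1)=x+\varepsilon(x)$. The two terms are
\[\begin{aligned}
&V[x,x+1,\bar x-1]\quad\text{and}\quad V[x,\bar x-1,\bar x]&&\text{if }\varepsilon(x)=0,\\
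&V[x,x+1,\bar x]\quad\text{and}\quad V[x+1,\bar x-1,\bar x]&&\text{if }\varepsilon(x)=1.
\end{aligned}\]
The points $z_x,z_{x+1},z_{\bar x-1},z_{\bar x}$ form a parallelogram, which is oriented counterclockwise if $x$ is in an even row and clockwise otherwise. If $m=2$, it is a unit square, so both triangles are isosceles right triangles, whatever the value of $\varepsilon(x)$. If $m\geq 3$, then $\varepsilon(x)=1$, and both triangles are equilateral.

Put $\omega_m=G$ if $m=2$ and $\omega_m=\omega$ if $m\geq 3$. We have found $2R$ distinct terms of the difference $\Phi(B_0)-\Phi(B_1)$ that are each equal to $\omega_m$. Each of the other $2(k+1-R)$ terms is at least $-\omega$. By Lemma~\ref{Lem:Volume}, the path has at least $2R\omega_m/\omega-2(k+1-R)$ nonsilent moves. Its length is therefore at least
\[(m-1)k+R+\frac{2R\omega_m}{\omega}-2(k+1-R)=\left(m+\frac{2\omega_m}{\omega}\right)k-O(\sqrt k).\qedhere\]
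\end{proof}

\begin{remark}
Since $\lambda((\E^m\N)^k)=mk$, Theorem~\ref{Thm:Lower} shows that the term $13n$ in Theorem~\ref{Thm:General} cannot be replaced by $cn$ for any $c<2$. Also, the diagrams in the proof satisfy $\tr(B_0)+\tr(B_1)=k$, so \eqref{Eq:ViaMin} gives $d(B_0,B_1)\leq(m+2)k$. For $m\geq 3$, a larger leading coefficient in the lower bound would thus require a different pair of diagrams.
\end{remark}

\section{Future Directions}\label{Sec:Future}

We have shown that $\gamma_m-m$ lies between $2$ and $7$ for every $m\geq 3$. The next step toward an exact answer to Problem~\ref{Prob:BFP} is the following.

\begin{problem}
Determine $\gamma_m$ for $m\geq 2$. Does $\gamma_m-m$ converge as $m\to\infty$?
\end{problem}

The smallest gap occurs when $m=2$, where $3.804<\gamma_2\leq 4$. In this case, the path determines which diagonal of each square appears in the proof of Theorem~\ref{Thm:Lower}, so we cannot arrange for all of the triangles to be equilateral. It would be interesting to know whether a combinatorial argument such as Pournin's \cite{Pournin} can recover this loss and prove that $\gamma_2=4$.

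Finally, Theorem~\ref{Thm:Hamming} estimates every distance in $\Tam(\nu)$ to within $O(n)$ when no two north steps of $\nu$ are consecutive, whereas Theorem~\ref{Thm:General} concerns only the largest distance.

\begin{problem}
Is there a polynomial-time algorithm that, given a path $\nu$ with $n$ north steps and two elements of $\Tam(\nu)$, computes their distance up to an additive error of $O(n)$?
\end{problem}

\end{document}
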